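# Fail Better: Optimal emulators against edge faults

Claude

*Autonomous unpublished manuscript*

## Abstract

Bodwin, Dinitz, and Nazari [ITCS 2023] showed that for odd $k$, a $(2k-1)$-emulator with $O(n^{1+1/k})$ edges can tolerate $n^{\Omega(1/k^2)}$ edge faults. They asked how far this *free* fault tolerance extends, and whether it exists for even $k$.

We prove that for every fixed $k\ge 15$, odd or even, every weighted $n$-node graph has an $f$-edge fault tolerant $(2k-1)$-emulator with $O(n^{1+1/k}+fn)$ edges. This is optimal under the girth conjecture, and it makes $n^{1/k}$ faults free. For $k\ge 8$ we get the same bound up to a factor of $\log n$, and for every $k\ge4$ we improve the previous bounds polynomially. Some restriction on $k$ is necessary. In particular, we show that the known bound for $5$-emulators is tight, so their range of free fault tolerance ends at $n^{2/9}$.

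## 1 Introduction

An emulator is a sparse graph that approximates the shortest path metric of an input graph. Throughout, graphs are simple and undirected, and edge weights are positive.

**Definition 1 (Emulators).** Let $G=(V,E,w)$. Given a graph $H$ on $V$, assign each edge $(x,y)$ of $H$ the weight $\mathrm{dist}_G(x,y)$. Then $H$ is a *$t$-emulator* of $G$ if $\mathrm{dist}_H(u,v)\le t\cdot \mathrm{dist}_G(u,v)$ for all $u,v$.

Althöfer et al. [1] proved that every $n$-node graph has a $(2k-1)$-emulator, indeed a subgraph, with $O(n^{1+1/k})$ edges. This is tight under Erdős's *girth conjecture* [9], which asserts that there are graphs with girth $>2k$ and $\Omega(n^{1+1/k})$ edges. The conjecture is known for $k\in\{1,2,3,5\}$.

### 1.1 Fault-Tolerance

We use the model of Bodwin, Dinitz, and Nazari [3, 4]. An emulator edge acts like a link in an overlay network: after failures it is rerouted along a shortest surviving path.

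**Definition 2 (EFT Emulators).** For $F\subseteq E$, let $H^F$ be $H$ with each edge $(x,y)$ given weight $\mathrm{dist}_{G\setminus F}(x,y)$. We call $H$ an *$f$-edge fault tolerant (EFT) $t$-emulator* if $H^F$ is a $t$-emulator of $G\setminus F$ whenever $|F|\le f$.

For spanners [5, 6, 7] and for emulators under vertex faults [3], fault tolerance multiplies the size by a polynomial in $f$. The discovery of [4] is that EFT emulators can avoid this. That paper proves the size bounds

$$O\big(n^{4/3}+n^{6/5}f^{3/5}+fn\big)\quad\text{for } k=3, \tag{1}$$

$$O_k\big(n^{1+\frac1k}+n^{1+\frac1{k+2}}f^{\frac{k}{k+2}}+n^{1+\frac1{k+1}}f^{\frac12}+fn\big)\quad\text{for odd } k. \tag{2}$$

It also proves lower bounds of $\Omega(fn)$ for all $k$ and $\Omega(f^{1/2}n^{3/2})$ for $k=2$. For even $k\ge4$, the bound $O_k(f^{1/2}n^{1+1/k}+fn)$ follows from EFT spanners [6]. To our knowledge, none of these bounds has been improved since.

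### 1.2 Our Results

Our main result removes both middle terms of (2), and the parity restriction, once $k$ is at least an absolute constant.

**Theorem 1.1 (Main Result).** *For fixed $k\ge15$, every $n$-node weighted graph has an $f$-EFT $(2k-1)$-emulator $H$, computable in polynomial time, with*
$$|E(H)|=O_k\big(n^{1+1/k}+fn\big).$$

The second term is necessary, and so is the first under the girth conjecture. A different construction reaches smaller $k$ at the cost of a logarithm.

**Theorem 1.2.** *For fixed $k\ge 8$, every $n$-node weighted graph has an $f$-EFT $(2k-1)$-emulator with $O_k\big((n^{1+1/k}+fn)\log n\big)$ edges. For unweighted graphs this also holds when $k=7$.*

For the remaining values of $k$ we have the following.

**Theorem 1.3.** *For fixed $k\ge3$, every $n$-node weighted graph has an $f$-EFT $(2k-1)$-emulator $H$, computable in polynomial time, with*
$$|E(H)|=O_k\Big(\min\big\{\,n^{1+\frac1k}+fn^{1+\frac1{2k}},\ \ f^{\frac1k}n^{1+\frac1k}+fn\,\big\}\Big).$$

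So $n^{1/(2k)}$ faults are free for every $k\ge3$, which answers the question of [4] about even $k$. For odd $k\ge5$ and any $f$, at least one of $fn^{1+1/(2k)}$ and $f^{1/k}n^{1+1/k}$ is polynomially smaller than the third term of (2).

For $k=3$ no such improvement is possible.

**Theorem 1.4 (Tight Bound for $k=3$).** *Fix $\delta>0$. For $n^{2/9}\le f\le n^{1/2-\delta}$, there are unweighted $n$-node graphs whose $f$-EFT $5$-emulators all have $\Omega_\delta(n^{6/5}f^{3/5})$ edges.*

**Theorem 1.5.** *Let $k\in\{4,5,6\}$, and assume the girth conjecture for $k$ if $k\neq5$. There are $\delta>0$ and arbitrarily large unweighted $n$-node graphs for which, with some $f\le n^{1/k-\delta}$, every $f$-EFT $(2k-1)$-emulator has at least $n^{1+1/k+\delta}$ edges.*

Thus, for unweighted graphs and $k\ge2$, and assuming the girth conjecture, size $\widetilde O(n^{1+1/k}+fn)$ is achievable if and only if $k\ge7$.

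Following [4], let $c_k$ be the largest exponent such that $f=O(n^{c_k})$ faults can always be tolerated with $O_k(n^{1+1/k})$ edges. We always have $c_k\le 1/k$.

| $k$ | Previous lower bound on $c_k$ | This paper |
|---|---|---|
| $3$ | $2/9$ | $c_3=2/9$ |
| $4,5,6$ | $0,\ 1/15,\ 0$ | $\frac1{2k}\le c_k<\frac1k$ (strictness is conditional for $k=4,6$) |
| $7,\dots,14$ | $\frac{2}{k(k+1)}$ if odd, $0$ if even | $c_k\ge\frac1{2k}$; see also Theorem 1.2 |
| $\ge15$ | $\frac{2}{k(k+1)}$ if odd, $0$ if even | $c_k=1/k$ |

### 1.3 Open Problems

**Open Question 1.6.** Does Theorem 1.1 hold for all $k\ge7$?

**Open Question 1.7.** What are $c_4$, $c_5$ and $c_6$?

## 2 Technical Overview and Outline

**Algorithm.** Theorems 1.1 and 1.3 use the greedy algorithm of [4] unchanged. Its output has a small *double-blocking set*, a strengthening of the blocking sets of Bodwin and Patel [7]. Our contribution is a sharper extremal analysis of such graphs.

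**Analysis.** As in [4] and in the Moore bound, we pair a counting lemma with a dispersion lemma. The first finds many $k$-edge walks of a special type. The second says that few of them share both endpoints.

Let $\Delta$ be the degree. Each edge is blocked with about $f$ *partners*. We first discard the walks that stay too close to a partner of one of their own edges, which strengthens the chain-unblocked condition of [4]. Afterwards, short walks are determined by their endpoints. If two long walks still meet, their latest edges are partners, and the walks converge from there to a common *tip*.

The key step compares two different tips reached from the same pair of nodes. Together they give a short closed walk, which must be blocked. This leaves only $O(f)$ possibilities for the latest edge on the way to a tip. If that edge is the *second* edge after the partners, we have replaced $\Delta^2$ choices by $O(f^2)$: one factor of $f$ for the partner, and one for the latest edge. This is a saving whenever $f\ll\Delta$. We therefore count walks whose edge order zigzags, so that the argument can be repeated every two steps.

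**Outline.** Section 3 recalls what we need from [4]. Section 4 proves the counting lemmas and derives Theorems 1.1 and 1.3 from a dispersion lemma, which is proved in Section 5. Section 6 proves Theorem 1.2, and Section 7 contains the lower bounds.

## 3 Algorithm and Double-Blocking

In a graph with totally ordered edges, we write $e>e'$ when $e$ is later than $e'$.

**Definition 3 (Double-Blocking Sets [4]).** A set $B$ of pairs of edges is a *$2k$ double-blocking set* if the following holds for every cycle $C$ with latest edge $e$. If $|C|\le 2k$, then $\{e,e'\}\in B$ for some other edge $e'\in C$. If $|C|\le k+1$, then there are two such edges $e'$.

**Lemma 3.1 ([4], Section 7 of the arXiv version).** *In polynomial time one can compute an $f$-EFT $(2k-1)$-emulator $H$ that, under some edge ordering, has a $2k$ double-blocking set of size at most $(2k-1)f|E(H)|$.*

We call $e,e'$ *partners* if $\{e,e'\}\in B$. A closed walk that uses an edge exactly once contains a cycle through that edge. So Definition 3 gives:

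> $(*)$ Suppose a closed walk uses its latest edge $e$ exactly once. If its length is at most $2k$, it contains a partner of $e$. If its length is at most $k+1$, it contains two distinct partners of $e$.

## 4 Main Size Analysis (assuming dispersion)

By Lemma 3.1, Theorems 1.1 and 1.3 follow from the next statement. From now on, implicit constants may depend on $k$, and
$$h:=\lfloor (k+1)/2\rfloor .$$

**Theorem 4.1 (Sparsity).** *Let $H$ be an edge-ordered graph with $n$ nodes, $m$ edges, and a $2k$ double-blocking set of size at most $fm$, where $f\ge1$.*

- *(a) If $k\ge15$, then $m=O(n^{1+1/k}+fn)$.*
- *(b) If $k\ge3$, then $m=O(f^{1/k}n^{1+1/k}+fn)$.*
- *(c) If $k\ge3$, then $m=O(n^{1+1/k}+fn^{1+1/(2k)})$.*

### 4.1 Graph Cleaning

Assume $m\ge n$, and let $\Delta=\lceil m/n\rceil$ and $N=3n$. Delete the at most $m/2$ edges that have more than $4f$ partners. Keep a bipartite subgraph with at least half of the remaining edges. Split each node $v$ into $\lceil \deg(v)/\Delta\rceil$ nodes of degree at most $\Delta$. This leaves at most $N$ nodes, and we add isolated nodes to reach $N$. Closed walks in the new graph project to closed walks in the old one, so $(*)$ is preserved.

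We may therefore assume:

- $H$ is bipartite, with $N$ nodes, maximum degree at most $\Delta$, and at least $N\Delta/24$ edges.
- For each edge $e$, the set $B(e)$ consisting of $e$ and its partners has size at most $5f$.

Our task is to bound $\Delta$, which we may assume exceeds any given constant.

### 4.2 Hill and Ridge Counting

A *trail* is a directed walk with distinct edges. A sequence of edges $(g_0,\dots,g_\ell)$ is a *zigzag* if $g_0$ is its latest edge and, for every even $j\ge2$, the edge $g_j$ is the latest of $g_{j-1},\dots,g_\ell$. Zigzags refine the alternating paths of [6] by requiring the peaks to decrease.

**Definition 4 (Hills and Ridges).** A trail $(e_1,\dots,e_k)$ is a *$c$-hill* if $e_1<\dots<e_c>\dots>e_k$. For $k\ge15$, it is a *ridge* if

- $(e_h,e_{h+1},\dots,e_k)$ is a zigzag,
- $e_h>e_{h-1}>e_{h-5}>\max\{e_{h-2},e_{h-3},e_{h-4}\}$, and
- $(e_{h-5},e_{h-6},\dots,e_1)$ is a zigzag.

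It would be simpler to put a zigzag on both sides of $e_h$, but such trails need not exist. For example, there are none if the edges are sorted by their endpoint on one side of the bipartition. Many other orderings of a path can be avoided by graphs with $\Omega(N\log N)$ edges [11, 12]. Ridges avoid both problems.

**Lemma 4.2 (Counting Lemma).** *$H$ has $\Omega(N\Delta^k)$ $c$-hills for each $1\le c\le k$. If $k\ge 15$, it has $\Omega(N\Delta^k)$ ridges.*

Ridges are assembled from the following pieces. Let $A$ be a side of the bipartition. An *$A$-valley of width $j\in\{1,3\}$* is a trail $(P,v_1,\dots,v_j,P')$ with $P>P'>\max_i v_i$ that passes from $P$ to $v_1$ at a node of $A$. Such a trail also ends in $A$, so $A$-valleys can be chained, the last edge of one being the first edge of the next. An edge set is *$A$-good* if it contains $A$-valleys of both widths.

**Claim 4.3.** *Every set $K_0$ of more than $4N$ edges is $A$-good for at least one side $A$.*

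*Proof.* Obtain $K_1$ from $K_0$ by deleting the two latest edges at every node. Obtain $K_2$ from $K_1$ by deleting the latest edge at every node. Let $\lambda_i(v)$ be the latest edge of $K_i$ at $v$.

The two ends of an edge of $K_2$ have different values of $\lambda_1$. Orient the edge toward the larger value. Since $|K_2|>N$, some node $b$ has two out-neighbors $a,a'$. Name them so that $\lambda_0(a)>\lambda_0(a')$, and write $P=\lambda_0(a)$ and $\lambda_1(a')=a'b'$. Then
$$P>\lambda_0(a')>a'b'>\lambda_1(b)>\max\{ab,ba'\}.$$
Since $a'b'\in K_1$, two edges of $K_0$ at $b'$ are later than $a'b'$. Let $P'$ be one of them that differs from $P$.

If $P>P'$, then $(P,ab,\lambda_1(b))$ and $(P,ab,ba',a'b',P')$ are valleys for the side of $a$. If $P'>P$, then $(P',b'a',\lambda_0(a'))$ and $(P',b'a',a'b,ba,P)$ are valleys for the side of $b'$. ∎

*Proof of Lemma 4.2.* We first show that for some $C=C(k)$, every set $K$ of more than $CN$ edges contains a trail of the desired type.

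*Hills.* For $j=1,\dots,k-1$, remove the set $D_j$ consisting of the earliest remaining edge at each node. An edge that survives round $j$ has an earlier edge of $D_j$ at each of its ends. If $C\ge k$, some edge survives all rounds. Take it as $e_c$, and grow the two sides using one edge from each of $D_{k-1},\dots,D_1$, in this order.

*Ridges.* Suppose first that, for some $\beta$ and some side $A$, we have $|K|>(2k\beta+1)N$ and every subset of $K$ with more than $\beta N$ edges is $A$-good.

For $j=1,\dots,k$, remove a set $D_j$ built as follows. Scan the remaining edges in increasing order. Put an edge into $D_j$ unless it begins $A$-valleys of both widths whose other edges are already in $D_j$. The edges put into $D_j$ for lack of a given width contain no $A$-valley of that width, because the first edge of a valley is its latest. Hence $|D_j|\le2\beta N$. Every edge that survives round $j$ begins $A$-valleys of both widths with their other edges in $D_j$.

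More than $N$ edges survive all rounds, so two of them share a node outside $A$. Call them $e_h>e_{h-1}$. Extend $e_h$ by a chain of width-1 valleys. Extend $e_{h-1}$ by one width-3 valley and then a chain of width-1 valleys. Take the successive valleys from $D_k,D_{k-1},\dots$, using each set at most once, so that all edges are distinct. Truncating the two ends gives a ridge.

Now let $\beta_1=8k+1$, let $C=2k\beta_1+1$, and fix a side $A$. If every subset of $K$ with more than $\beta_1N$ edges is $A$-good, we are done. Otherwise some such subset $K'$ is not $A$-good. By Claim 4.3, every subset of $K'$ with more than $4N$ edges is good for the other side. So the argument applies to $K'$ with $\beta=4$.

*From one trail to many.* We use the standard sampling argument, as in [6]. By repeatedly finding a trail and deleting one of its edges, we see that any $m'$ edges contain at least $m'-CN$ trails of the desired type. Keep each edge of $H$ independently with probability $p=2CN/|E(H)|=O(1/\Delta)$. If $H$ has $T$ such trails, taking expectations gives $p^kT\ge CN$. ∎

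### 4.3 Limiting Meets (Dispersion)

Two distinct trails *meet* if they have the same first node and the same last node.

**Lemma 4.4 (Dispersion Lemma).** *Suppose $f\le\Delta$.*

- *(a) If $k\ge15$, one can discard $O(fN\Delta^{k-1})$ ridges so that no two remaining ridges meet.*
- *(b) If $k\ge3$, one can discard $O(fN\Delta^{k-1})$ $h$-hills so that each remaining one meets $O(f)$ others.*
- *(c) If $k\ge3$, one can discard $O(f^2N\Delta^{k-1})$ $h$-hills so that no two remaining ones meet.*

### 4.4 Proof Wrapup

*Proof of Theorem 4.1.* In case (a), either $\Delta=O(f)$, or $\Omega(N\Delta^k)$ ridges remain after Lemma 4.4. At most $N^2$ can remain, so $\Delta=O(n^{1/k}+f)$. In the same way, case (b) gives $\Delta=O((fn)^{1/k}+f)$, and case (c) gives $\Delta=O(n^{1/k}+f^2)$.

The last bound proves (c) when $f\le n^{1/(2k)}$. For larger $f$, return to the graph before cleaning and keep each edge independently with probability $p=n^{1/(2k)}/(2f)$. Let $E'$ and $B'$ be the surviving edges and pairs. Then $B'$ is a double-blocking set for $E'$, and
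$$\mathbb E\big[\,|E'|-|B'|/(2pf)\,\big]\ge pm/2 .$$
So some outcome has $|E'|\ge pm/2$ and $|B'|\le n^{1/(2k)}|E'|$. The case already proved gives $pm=O(n^{1+1/k})$, that is, $m=O(fn^{1+1/(2k)})$. ∎

## 5 Limiting Meets

In this section we prove Lemma 4.4. A *family* $\mathcal W$ is a set of $k$-edge trails. For $X=(x_0,\dots,x_k)$, the edge at *position* $j$ is $e_j(X)=x_{j-1}x_j$, and $X[a,b]$ is the *segment* $(x_a,\dots,x_b)$. The nodes of $Y$ are written $y_i$. Let $S(e)$ be the set of endpoints of edges in $B(e)$, so $|S(e)|\le10f$. Here $\mathrm{dist}$ denotes hop distance in $H$.

### 5.1 Technical Lemmas on Path Structure

**Definition 5.** For $a<j\le b$, the segment $X[a,b]$ is *taut at $j$* if
$$\mathrm{dist}\big(x_a,S(e_j(X))\big)\ge j-1-a\quad\text{and}\quad \mathrm{dist}\big(x_b,S(e_j(X))\big)\ge b-j.$$
A family is *$t$-taut* if every segment of length at most $t$ of every member is taut at all its positions. It is *$t$-unique* if $X[a,b]=Y[a,b]$ for all members $X,Y$ with $x_a=y_a$, $x_b=y_b$ and $b-a\le t$.

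Both properties pass to subfamilies and are preserved by reversing all trails. Every family is $1$-unique.

**Lemma 5.1.** *A $t$-unique family can be made $(t+1)$-taut by discarding $O(fN\Delta^{k-1})$ members.*

*Proof.* Up to reversal, a violating member $X$ has indices with $1\le b-j\le t$ and $\mathrm{dist}(x_b,S(e_j(X)))\le b-j-1$. Fix $j$ and $b$. There are at most $N\Delta^j$ choices for $X[0,j]$, and then $O(f\Delta^{b-j-1})$ choices for $x_b$. By uniqueness, these determine $X[j,b]$. There are at most $\Delta^{k-b}$ choices for the rest. ∎

**Lemma 5.2.** *Suppose $x_a=y_a$, $x_b=y_b$, and $X[a,b]$ is taut at $j$. Let $e=e_j(X)$.*

- *If $e_j(Y)=e$, then $x_{j-1}=y_{j-1}$ and $x_j=y_j$.*
- *Otherwise, the closed walk formed by $X[a,b]$ and $Y[a,b]$ uses $e$ exactly once, and contains no partner of $e$ except possibly $e_j(Y)$.*

*Proof.* The first item holds because $H$ is bipartite. For the second, suppose the edge at position $i$ of either segment lies in $B(e)$. It has an endpoint within distance $i-1-a$ of $x_a$, and an endpoint within distance $b-i$ of $x_b$. Tautness gives $i\ge j$ and $i\le j$. ∎

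**Lemma 5.3.** *Any family can be made $h$-unique and $(h+1)$-taut by discarding $O(fN\Delta^{k-1})$ members.*

*Proof.* By Lemma 5.1 and induction, it suffices to show that a $(t-1)$-unique, $t$-taut family is $t$-unique when $t\le h$. Take segments $X[a,b]$ and $Y[a,b]$ of length $t$ with the same ends. Say that the latest edge in their union is $e=e_j(X)$.

The segments form a closed walk of length $2t\le k+1$. If $e_j(Y)\neq e$, then by Lemma 5.2 this walk uses $e$ once and contains at most one partner of $e$, contradicting $(*)$. So $e_j(Y)=e$, traversed in the same direction. The parts before and after $e$ agree by $(t-1)$-uniqueness. ∎

Call a family *tidy* if it is $h$-unique and $(h+1)$-taut.

**Lemma 5.4.** *Let $\mathcal W$ be a tidy family in which every member has its latest edge at position $h$. If $X,Y\in\mathcal W$ meet, then $e_h(X)$ and $e_h(Y)$ are distinct and are partners.*

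*Proof.* If the two edges were equal, then $h$-uniqueness on both sides would give $X=Y$, since $k-h\le h$. So assume $e_h(X)>e_h(Y)$. The segments $X[0,h]$ and $X[h-1,k]$ have length at most $h+1$, so all of $X$ is taut at $h$. By $(*)$, the closed walk formed by $X$ and $Y$ contains a partner of $e_h(X)$. By Lemma 5.2, it is $e_h(Y)$. ∎

### 5.2 Shadows

**Definition 6.** Let $1\le p<q\le k$. We call $Y$ a *$(p,q)$-shadow* of $X$ if
$$e_p(Y)\in B(e_p(X)),\qquad y_q=x_q,\qquad e_q(Y)\ne e_q(X).$$
A family is *$(p,q)$-free* if no member is a $(p,q)$-shadow of another.

Freeness also passes to subfamilies. The next lemma is the heart of the proof.

**Lemma 5.5 (Shadow Lemma).** *Let $\mathcal W$ be tidy, and let $p=m_0<m_1<\dots<m_\rho\le q$ with $\rho\ge1$ and $q-p\le k/2$. Suppose that in every member and for each $1\le i\le\rho$, the latest edge among positions $m_{i-1}+1,\dots,q$ is at position $m_i$. Suppose also that either*

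1. *$4(q-p)\le k+1$, or*
2. *$m_\rho<q$, and $\mathcal W$ is $(m_i,q)$-free for each $1\le i\le\rho$.*

*Then $\mathcal W$ can be made $(p,q)$-free by discarding $O\big(f^{2\rho}N\Delta^{k-(m_\rho-p)}\big)$ members.*

*Proof.* We discard every member that has a $(p,q)$-shadow in $\mathcal W$, so we must count these members.

For $0\le i,j<\rho$ and nodes $x,y$, define a set $\mathcal A(i,j,x,y)$ of walks from $x$ to $y$, called *arcs*. It contains $X[m_i,q]$ followed by the reverse of $Y[m_j,q]$, for all $X,Y\in\mathcal W$ such that $Y$ is a $(p,q)$-shadow of $X$, $x_{m_i}=x$, and $y_{m_j}=y$. The *top* of an arc is its latest edge. It is either $e_{m_{i+1}}(X)$ or $e_{m_{j+1}}(Y)$.

*Step 1: An arc uses its top exactly once. It contains at most one partner of its top, and none under condition 2.*

Let $z=x_q=y_q$. An edge $e$ at position $s$ of $X[p,q]$ or $Y[p,q]$ has an endpoint within distance $q-s$ of $z$. By tautness, $\mathrm{dist}(z,S(e))\ge q-s$. So if an edge $e'\in B(e)$ appears at position $s'$ of either segment, then $s'\le s$. Since also $e\in B(e')$, we get $s'=s$.

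Let the top be at position $s\in\{m_1,\dots,m_\rho\}$ of one trail. It remains to consider the edge at position $s$ of the other trail. If $e_s(X)=e_s(Y)$, then $x_{s-1}=y_{s-1}$ by bipartiteness. As $q-s+1\le h$, uniqueness gives $e_q(X)=e_q(Y)$, a contradiction. So the two edges are distinct. If they are partners, then $Y$ is an $(s,q)$-shadow of $X$, which condition 2 forbids.

*Step 2: The arcs in $\mathcal A(i,j,x,y)$ have only $O(f)$ distinct tops.*

Let $\alpha_0$ be an arc whose top is earliest. Let $\alpha$ be any arc, with top $e$. We claim that $\alpha_0$ contains an edge of $B(e)$. This is clear if $e\in\alpha_0$. Otherwise $\alpha$ and $\alpha_0$ form a closed walk of length at most $4(q-p)\le2k$, whose latest edge $e$ is used once. By $(*)$ it contains a partner of $e$, and two partners under condition 1. By Step 1, some partner lies on $\alpha_0$.

Hence every top lies in $\bigcup_{e'\in\alpha_0}B(e')$, a set of at most $5kf$ edges.

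*Step 3: Counting.*

Let $Y$ be a shadow of $X$. There are at most $N\Delta^p$ choices for $X[0,p]$, and then $O(f)$ choices for $y_p\in S(e_p(X))$.

Suppose we know $x_{m_i}$ and $y_{m_j}$ for some $i,j<\rho$. By Step 2, there are $O(f)$ ways to specify the top of the corresponding arc, the trail it belongs to, and its direction. This reveals $x_{m_{i+1}}$ or $y_{m_{j+1}}$. After at most $2\rho-1$ such steps, we know $x_{m_\rho}$ or $y_{m_\rho}$.

There are then at most $\Delta^{q-m_\rho}$ choices for $x_q=y_q$, and this node determines $X[p,q]$ by uniqueness. Finally, there are at most $\Delta^{k-q}$ choices for $X[q,k]$. Multiplying gives the bound. ∎

**Corollary 5.6.** *Let $k\ge11$ and $k-p\le k/2$. Let $\mathcal W$ be tidy, and suppose $(e_p,\dots,e_k)$ is a zigzag in every member. For each $q\ge p+2$, we can make $\mathcal W$ $(p,q)$-free by discarding $O(f^2N\Delta^{k-2})$ members.*

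*Proof.* We induct on $q-p$, using Lemma 5.5 with $\rho=1$ and $m_1=p+2$. If $q-p\le3$, condition 1 holds. Otherwise, since $(e_{p+2},\dots,e_k)$ is also a zigzag, we can first make $\mathcal W$ $(p+2,q)$-free. Then condition 2 holds. ∎

### 5.3 Proof of Lemma 4.4

In each case we begin by making the family tidy, using Lemma 5.3.

**Part (b).** By Lemma 5.4, the members with the same endpoints as $X$ have pairwise distinct edges at position $h$, all in $B(e_h(X))$. So there are at most $5f$ of them.

For the other two parts, consider any meeting pair $X,Y$. Let $a\le h-1$ be the largest index and $q\ge h$ the smallest index with $x_a=y_a$ and $x_q=y_q$. By Lemma 5.4 we have $X[a,q]\ne Y[a,q]$, so $h$-uniqueness gives
$$q-a\ge h+1. \tag{3}$$
Let $c=k-h+1$ be the position of $e_h$ in a reversed trail. Lemma 5.4 also gives:

- if $q>h$, then $Y$ is an $(h,q)$-shadow of $X$;
- if $a<h-1$, then the reverse of $Y$ is a $(c,k-a)$-shadow of the reverse of $X$.

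Note that $k-h$ and $k-c$ are both at most $k/2$.

**Part (c).** We make the family $(p,q)$-free for all $h\le p<q\le k$, in increasing order of $q-p$. Use Lemma 5.5 with $\rho=1$ and $m_1=p+1$. Condition 1 holds if $q=p+1$, and condition 2 holds otherwise. Do the same for the reversed family, for all $c\le p<q\le k$. This discards $O(f^2N\Delta^{k-1})$ members. A remaining meet would have $q=h$ and $a=h-1$, contradicting (3).

**Part (a).** By Corollary 5.6, make the family $(h,q)$-free for all $q\ge h+2$. Then prune the reversed family in three steps.

1. Make it $(c+5,k)$-free by Corollary 5.6. This needs $k-(c+5)=h-6\ge2$, which is where we use $k\ge15$.
2. Make it $(c+1,k)$-free by Lemma 5.5 with $\rho=1$ and $m_1=c+5$. This discards $O(f^2N\Delta^{k-4})$ members.
3. Make it $(c,k)$-free by Lemma 5.5 with $\rho=2$ and $(m_1,m_2)=(c+1,c+5)$. This discards $O(f^4N\Delta^{k-5})$ members.

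Since $f\le\Delta$, we have discarded $O(fN\Delta^{k-1})$ ridges in total. A remaining meet has $q\le h+1$, and so $a=0$ by (3). This gives a $(c,k)$-shadow in the reversed family, a contradiction. ∎

## 6 A Sampling Version for $k\ge8$

The greedy algorithm constrains only the latest edge of each cycle. For a logarithmic price, we can constrain every edge that is not too light.

Say that $K\subseteq E$ *protects* $e=(u,v)\in E$ if $\mathrm{dist}_{K^F}(u,v)\le(2k-1)w(e)$ for all $F\subseteq E\setminus\{e\}$ with $|F|\le f$. Protection is monotone in $K$, and $K$ protects its own edges. A set that protects all of $E$ is an $f$-EFT $(2k-1)$-emulator. Call $K$ *irredundant* if no $e\in K$ is protected by $K\setminus\{e\}$.

**Lemma 6.1.** *Under the hypotheses of Theorem 1.2, there is an integer $M=O(n^{1+1/k}+fn)$ such that every irredundant set has at most $M$ edges.*

*Proof of Theorem 1.2.* We use Clarkson-style sampling [8, 10]. Start with $H$ empty, and let $U$ be the set of edges that $H$ does not protect. If $|U|\le2M$, add $U$ to $H$ and stop.

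Otherwise choose a random $2M$-subset $R\subseteq U$ and a random $e\in U\setminus R$. The edges of $R\cup\{e\}$ that are not protected by the other edges of this set form an irredundant set. By symmetry, $R$ fails to protect $e$ with probability at most $M/(2M+1)$. So some $R$ protects at least half of $U$. Add it to $H$ and repeat. There are $O(\log n)$ rounds. ∎

*Proof of Lemma 6.1.* Let $K$ be irredundant. For each $e\in K$, fix a fault set $F_e$ witnessing that $K\setminus\{e\}$ does not protect $e$. Make $e$ a partner of every edge in $F_e\cap K$. This creates at most $f|K|$ pairs. Let $w_{\min}(C)$ denote the least edge weight on $C$. We claim:

> $(**)$ Let a closed walk $C$ in $K$ use $e$ exactly once. If $w(C)\le2k\,w(e)$, then $C$ contains a partner of $e$. If $w(C)-w_{\min}(C)\le k\,w(e)$, then it contains two.

We may assume that $C$ is a cycle. Under either hypothesis $C\setminus\{e\}$ has weight at most $(2k-1)w(e)$, so it contains an edge $e'\in F_e$. Under the second hypothesis, suppose $e'$ is the only such edge. As in [4], its updated weight is at most $w(C)-w(e')\le k\,w(e)$. The other edges of $C\setminus\{e\}$ weigh at most $(k-1)w(e)$ in total, contradicting the choice of $F_e$. This proves $(**)$.

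Property $(**)$ implies $(*)$ for the ordering by weight, and it survives the cleaning of Section 4.1. We bound the size of any graph that satisfies $(**)$ with $O(f)$ pairs per edge on average. After cleaning, we may assume that $\Delta/f$ is a sufficiently large constant or more. It then suffices to find a $k$-unique family of size $\Omega(N\Delta^k)$.

**Case 1: all weights are within a factor $1+1/k$.** Let $e$ be *any* edge used once by a closed walk. By $(**)$, the walk contains a partner of $e$ if its length is at most $2k-2$. It contains two if its length is at most $8$, because $7(1+1/k)\le k$ for $k\ge8$. For equal weights, $k\ge7$ suffices.

Start with the $(k-2)$-hills of the weight ordering. By considering a random ordering, we find a second edge ordering $\prec$ under which at least a $1/k!$ fraction of these hills are increasing. Keep only those, and make the family tidy.

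When $q=p+2$, the proof of Lemma 5.5 under condition 1 applies $(*)$ only to closed walks of length at most $8$. For these, $(*)$ holds under $\prec$. So we may apply the lemma under $\prec$, with $\rho=1$ and $m_1=q$, to make the family $(q-2,q)$-free for all $3\le q\le k$. This discards $O(f^2N\Delta^{k-2})$ members.

We now obtain $t$-uniqueness for $t=h+1,\dots,k$ in turn. Given $(t-1)$-uniqueness, make the family $t$-taut by Lemma 5.1. Suppose $X[a,b]\ne Y[a,b]$ have length $t$ and the same ends. By $(t-1)$-uniqueness, $x_i\neq y_i$ for all $a<i<b$. If $t=k$, name the trails so that $e_{k-2}(X)$ is a heaviest edge of their union.

By Lemma 5.2, the closed walk formed by the two segments uses $e_{b-2}(X)$ once. It contains a partner of this edge, because either its length is at most $2k-2$ or this edge is heaviest. By Lemma 5.2 again, that partner is $e_{b-2}(Y)$. So $Y$ is a $(b-2,b)$-shadow of $X$, a contradiction.

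**Case 2: general weights.** Put $e$ in class $\lfloor\log_{1+1/k}w(e)\rfloor$. Keep only the classes in one residue modulo a large constant. We can retain a constant fraction of the edges so that weights in different classes differ by a factor of at least $2k$. Clean the graph, and let $\gamma=\gamma(k)>0$ be small.

If some class contains a subgraph with $N'$ nodes and more than $\gamma\Delta N'$ edges, then Case 1 applied to this subgraph gives $\Delta=O(n^{1/k}+f)$.

Otherwise, by repeatedly removing a node of minimum degree, we can orient each class with out-degrees at most $2\gamma\Delta$. A three-edge walk within one class, read in one of its two directions, follows the orientation of its middle edge. So there are at most $4\gamma N\Delta^3$ such walks.

For small $\gamma$, it follows that $\Omega(N\Delta^k)$ of the $1$-hills have no three consecutive edges in one class. Being monotone, they have at most two edges in each class. A closed walk formed by two of their segments, with latest edge $e$, therefore has weight at most $4w(e)+2k\cdot w(e)/(2k)\le k\,w(e)$. If it uses $e$ once, it contains two partners of $e$ by $(**)$. So the proof of Lemma 5.3 works for all $t\le k$, and yields the required $k$-unique family. ∎

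## 7 Lower Bounds

Emulator edges need not be edges of $G$. The following lemma controls how they can help.

**Lemma 7.1.** *Let $H$ be an $f$-EFT $(2k-1)$-emulator of an unweighted graph $G$. Let $|F|\le f$, and let $e$ be an edge of $G\setminus F$ that lies on no cycle of length at most $2k$ in $G\setminus F$. Then the ends of some edge of $H$ are joined in $G\setminus F$ by a simple path through $e$ of length at most $k$.*

*Proof.* Take a path of weight at most $2k-1$ in $H^F$ between the ends of $e$. Expand each of its edges into a shortest path of $G\setminus F$. The resulting walk must use $e$, say within the expansion $\pi$. The rest of the walk, together with $e$, joins the ends of $\pi$ and has length at most $2k-|\pi|$. Since $\pi$ is a shortest path, $|\pi|\le k$. ∎

For graphs of girth $>2k$ and $F=\emptyset$, this recovers the bound $|E(H)|\ge|E(G)|/k$.

As in [4, 5], our constructions replace each node $U$ of a high-girth base graph $\Gamma$ by a *cloud* $C_U$. Those papers join adjacent clouds completely, whereas we join them by a random disjoint union of bicliques. An edge between $C_U$ and $C_V$ lies *over* $UV$.

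### 7.1 Lower Bound for $k=3$

*Proof of Theorem 1.4.* Assume $n$ is large, and let $s=\lfloor f/13\rfloor$. Choose $r=\Theta((n/s^2)^{1/5})$ with $r-1$ prime and $2r^5s^2\le n$. Note that $r=\Omega(n^{2\delta/5})$. Let $\Gamma$ be the incidence graph of a generalized quadrangle of order $r-1$ [2]. It is $r$-regular and bipartite, with girth $8$, at most $2r^3$ nodes, and $\Theta(r^4)$ edges.

Each cloud has $g=r^2s^2$ nodes. For every base edge $UV$, give each node of $C_U\cup C_V$ an independent uniform *$UV$-label* from a set of size $L=r^2s$. Join $u\in C_U$ to $v\in C_V$ if their $UV$-labels agree. Add isolated nodes to reach $n$ nodes.

Distinct nodes of $C_U$ are *$W$-twins* if they have the same $UW$-label. Let $(u,v)$ and $(x,y)$ be edges with $u,x\in C_U$ and $v,y\in C_V$. They are *parallel* if $u,x$ are $W$-twins for some $W\ne V$ and $v,y$ are $W'$-twins for some $W'\neq U$.

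With positive probability, all of the following hold, for a constant $\kappa=\kappa(\delta)$.

1. For every base edge, each label appears between $s/2$ and $2s$ times in each of the two clouds. This holds with high probability by a Chernoff bound.
2. For every base edge $UV$, $x\in C_U$ and $v\in C_V$, there are at most $\kappa$ pairs $(u,W)$ such that $W\ne V$ and $u$ is a $W$-twin of $x$ adjacent to $v$. To see this, condition on the labels of $x$ and on $UV$-labels satisfying item 1. There remain at most $2sr$ independent events of probability $1/L$. So the failure probability is at most $(2/r)^\kappa=o(n^{-2})$.
3. At least half of the edges are *light*, meaning parallel to at most $8s$ edges. Indeed, the expected number of ordered parallel pairs over a base edge is at most $g^4r^2/L^4=gs^2$. So with probability at least $1/2$, their total number is at most $2gs^2|E(\Gamma)|$. Given item 1, this is at most $4s|E(G)|$.

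By item 1, $|E(G)|=\Theta(r^6s^3)=\Theta(n^{6/5}f^{3/5})$.

*Fault sets.* For a light edge $e=(u,v)$ over $UV$, let $F_e$ consist of the edges parallel to $e$, and the other edges over $UV$ that touch $u$ or $v$. Then $|F_e|\le12s$.

We claim that $e$ is on no cycle of length at most $6$ in $G\setminus F_e$. By the girth of $\Gamma$, the rest of such a cycle also uses an edge over $UV$. Before its first such edge and after its last, it projects to nonempty closed walks in $\Gamma$. So it has the form $(u,\cdot,x,y,\cdot,v)$ with $(x,y)$ parallel to $e$, a contradiction.

*Counting paths.* Call a simple path of length $2$ or $3$ *useful* if it does not lie over a single base edge. We claim that any two nodes $x,y$ are joined by $O(\kappa s)$ useful paths. Their clouds are joined by at most one simple base path of length at most $3$, and there are three cases.

- The projection is a simple path of length $2$. Then there are at most $2s$ choices for the middle node.
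- The projection is a simple path of length $3$. Then there are at most $2s$ choices for the second node. The candidates for the third node are adjacent to the second and are twins of each other. By item 2 there are at most $\kappa+1$ of them.
- The projection is $(U,W,U,V)$ with $W\ne V$, or the reverse of such a walk. Then item 2 leaves at most $\kappa$ choices for $W$ and the third node, and there are at most $2s$ choices for the second node.

Let $H$ be an $f$-EFT $5$-emulator. Let $\Pi$ be the set of useful paths that join the ends of an edge of $H$, so $|\Pi|=O(\kappa s|E(H)|)$.

Suppose a light edge $e\notin E(H)$ lies on at most $s$ paths of $\Pi$. Add to $F_e$ one edge other than $e$ from each of these paths, for a total of at most $13s\le f$ faults. Lemma 7.1 gives a surviving path through $e$, which is not $e$ alone because $e\notin E(H)$. It is useful, since the edges next to $e$ over the same base edge have failed. So it belongs to $\Pi$, a contradiction.

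Therefore $s\,(|E(G)|/2-|E(H)|)\le3|\Pi|$, and $|E(H)|=\Omega(|E(G)|/\kappa)$. ∎

### 7.2 Lower Bound for $k\in\{4,5,6\}$

*Proof of Theorem 1.5.* Let $r$ be a large integer. For $k=4,5,6$, respectively, set $(b,\sigma)=(2,r^2),(4,r^6),(4,r^3)$. Let
$$g=r^{b+1}\sigma^b=\sigma^k/r,\qquad L=g/\sigma,\qquad D=rg^2\sigma .$$

*The labels.* Take two disjoint sets $Z_1,Z_2$ of $g$ *points* each. For each of $r$ *colors*, give every point an independent uniform label from $[L]$. A *cell* is a pair (color, label). Let $I$ be the graph that joins each point to its $r$ cells. Call a simple path in $I$ *short* if it has at most $b-1$ internal points.

Any $t$ specified edges appear in $I$ with probability at most $L^{-t}$. So between two given nodes, the expected number of paths with $i\le b-1$ internal points and $i'\le b$ internal cells is at most
$$(2g)^i(rL)^{i'}L^{-(i+i'+1)}=O(r^b\sigma^b/g)=O(1/r).$$
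The same bound holds for cycles of length at most $2b$ through a given point. Likewise, two given nodes are joined by $\kappa$ internally disjoint short paths with probability $O(1/r)^\kappa$. Since $I$ has $r^{O(1)}$ nodes, we can fix a constant $\kappa$ and labels such that:

- every cell has between $\sigma/2$ and $2\sigma$ points in each $Z_i$;
- only $O(g/r)$ points lie on cycles of length at most $2b$;
- no two nodes are joined by $\kappa$ internally disjoint short paths.

Delete the points that lie on these cycles.

Any two nodes of $I$ are joined by only $O(1)$ short paths. This follows by induction on the length. A maximal internally disjoint collection has $O(1)$ internal nodes. Every short path with more than one edge passes through one of them, and splits there into two shorter short paths.

*The graph.* By the girth conjecture and node splitting, there is a bipartite graph $\Gamma$ with girth $>2k$, maximum degree at most $D$, $\Theta(D^k)$ nodes and $\Theta(D^{k+1})$ edges. Group the matchings of a proper $D$-edge-coloring into $r$ colors, so that each node has at most $D/r$ edges of each color.

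For $U$ on side $i$ of $\Gamma$, let $C_U=\{U\}\times Z_i$. Join $(U,u)$ to $(V,v)$ if $UV\in E(\Gamma)$ and $u,v$ share a cell of the color of $UV$. Over each base edge there are $\Omega(g\sigma)$ edges, and at most $\mu:=2g\sigma$. Let $f=\mu+4\sigma D/r+k\mu^2=\Theta(\sigma D/r)$. Since $n=\Theta(gD^k)$, we have $(\sigma D)^k=\Theta(rn)$. Hence
$$|E(G)|=\Theta(r^{1/k}n^{1+1/k}),\qquad f=\Theta(r^{1/k-1}n^{1/k}).$$
As $n=r^{O(1)}$, it suffices to show that every $f$-EFT $(2k-1)$-emulator $H$ has $\Omega(|E(G)|)$ edges. Assume $|E(H)|\le|E(G)|/2$.

*Far edges.* Call an edge of $H$ *far* if the clouds of its ends are at distance between $2$ and $k$ in $\Gamma$. Associate it with the at most $k\mu$ edges of $G$ over the unique shortest base path between these clouds. At least half of the edges of $G$ are associated with at most $k\mu$ far edges. Let $e=((U,u),(V,v))$ be one of them, and let $c$ be the color of $UV$. Fail the following edges, other than $e$ itself:

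- all edges over $UV$;
- all edges of color $c$ at the ends of $e$;
- for each far edge associated with $e$, all edges over one edge of its base path other than $UV$.

These are at most $f$ faults. By the first item and the girth of $\Gamma$, Lemma 7.1 applies. It gives a surviving path $\pi$ through $e$ that joins the ends of an edge of $H$. The projection of $\pi$ spans a tree and uses $UV$ once, so the base path between its ends contains $UV$. By the third item, this edge of $H$ is not far. So it has the form $((U,x),(V,y))$.

*Near edges.* We claim that $u$ and $v$ lie on a short path from $x$ to $y$ in $I$. The two parts of $\pi\setminus\{e\}$ project to closed walks in $\Gamma$ of total length at most $b$. Read from $(U,u)$, a nonempty part projects to one of
$$(U,W,U),\qquad (U,W,U,W',U),\qquad (U,W,U',W,U).$$
Two consecutive steps over the same base edge use the same cell. Merging such steps gives a walk from $u$ to $x$ in $I$ with one, two or three cells, respectively.

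This walk never returns to $u$. Each of its later points either comes from another node of $C_U$ on the simple path $\pi$, or lies in the other set $Z_i$. Its first cell does not have color $c$, by the second item above. So it avoids the edge $uQ$, where $Q$ is the cell of color $c$ that contains $u$ and $v$. Symmetrically, the walk from $v$ to $y$ avoids $vQ$.

Joining the two walks through $Q$ gives a walk with at most $b$ cells. It spans a tree, because $I$ has girth $>2b$. The path from $x$ to $y$ in this tree is short and passes through $u,Q,v$, which proves the claim.

Thus each edge of $H$ serves only $O(1)$ edges $e$, and $|E(H)|=\Omega(|E(G)|)$. ∎
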